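\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\centerline{\Large\bf A short proof of the Hu--Sun criteria}
\vskip 0.2cm
\centerline{\Large\bf for Hunt's hypothesis (H)}

\vskip 1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\quad Hu and Sun characterized Hunt's hypothesis
(H) for L\'evy processes with resolvent densities by two logarithmic
summability conditions. We show that both characterizations, in both
directions, follow from one limit formula, which comes from an
elementary inequality for the arctangent. The original proof starts
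from an energy criterion based on a theorem of Rao. We prove that
criterion directly as well, so the whole argument uses only textbook
potential theory.

\smallskip
\noindent{\bf Keywords}\quad Hunt's hypothesis (H), L\'evy process,
energy, capacity.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\quad
Primary: 60J45; Secondary: 60G51

\section{Introduction}

Hunt's hypothesis (H) is the statement that all semipolar sets of a
Markov process are polar. Getoor asked which L\'evy processes have this
property. The present paper concerns two answers to his question, given
by Hu and Sun \cite{HS16} in terms of the exponent of the process.

We first fix notation. Throughout, $X$ is a L\'evy process on $\R$, and
its exponent $\psi$ is defined by
$E[e^{i\langle z,X_t\rangle}]=e^{-t\psi(z)}$. The symbols $P^x$ and
$E^x$ refer to the process started at $x$, the resolvent is
$(U^\lambda)_{\lambda>0}$, and $\sigma_D:=\inf\{t>0:X_t\in D\}$. A point
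$x$ is regular for a nearly Borel set $D$ if $P^x(\sigma_D=0)=1$. Such a
set, together with each of its subsets, is called thin if it has no
regular points, and polar if $P^x(\sigma_D<\infty)=0$ for all $x$.
Countable unions of thin sets are called semipolar. Put
$$
A:=1+{\rm Re}\,\psi,\qquad B:=|1+\psi|,
$$
so that $1\le A\le B$.

Kanda \cite{Ka76} and Forst \cite{F75} obtained (H) when $B/A$ is bounded
and $X$ has bounded continuous transition densities. Rao \cite{R77,R88}
needed only resolvent densities and allowed $B/A$ to grow slowly. His
tool in \cite{R88}, which rests on \cite{R87}, is that a measure of
finite energy has a regular potential exactly when its $\lambda$-energy
tends to $0$ as $\lambda\to\infty$. From this Hu, Sun and Zhang
\cite{HSZ15} derived an energy criterion for (H), which is the starting
point of \cite{HS16}. See \cite{HS21} for a survey. Recently Sun
\cite{S26a,S26b} used the energy criterion to show that a driftless
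subordinator with smooth transition densities can fail (H).

Our purpose is to simplify the proof of the main theorems of
\cite{HS16}, Theorems 2.3 and 2.4 there. Each involves a series of
integrals over bands $\{p\le B<q\}$. Like Rao and like Hu and Sun, we
average the energy over $\lambda$. In \cite{HS16} the average runs over
all bands at once. This calls for an auxiliary integrability lemma,
estimates of the effect of each band on every other, a splitting
according to the size of $B/A$, and a separate computation for each of
the four implications. We average over a single band, and observe that
the error is controlled by the energies at its two endpoints. This
inequality, (\ref{key}) below, replaces all of those steps.

In Section 2, we state the two theorems and deduce them from the energy
criterion. That section alone takes the place of
\cite[Sections 2.2 and 2.3]{HS16}. In Section 3, we prove the energy
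criterion, which \cite{HS16} quotes, without using Rao's theorem or
regular potentials.

\section{Necessary and sufficient conditions for (H)}

\subsection{Statement of the main theorems}

As in \cite{HS16}, the standing assumption is that $X$ has resolvent
densities. This is equivalent to the lower semicontinuity of all
$1$-excessive functions \cite[Theorem 2.1]{Haw}. For a finite positive
measure $\nu$ on $\R$, let
$\hat\nu(z):=\int e^{i\langle z,x\rangle}\nu(dx)$ and
$$
\rho(dz):=(2\pi)^{-n}|\hat\nu(z)|^2dz,\qquad
\cE_\lambda(\nu):=\int{\rm Re}\,\frac1{\lambda+\psi}\,d\rho\quad(\lambda>0).
$$
Let $\cM$ be the class of those $\nu$ whose $1$-energy
$\cE_1(\nu)=\int AB^{-2}d\rho$ is finite. Here is the energy criterion
(\cite[Theorem 1]{R88}, \cite[Theorem 5.1]{HSZ15}), to be proved in
Section 3.

\begin{prop}\label{energy}
For each $\nu\in\cM$, the limit
$L(\nu):=\lim_{\lambda\to\infty}\cE_\lambda(\nu)$ exists and is finite.
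The process $X$ satisfies (H) if and only if $L(\nu)=0$ for all
$\nu\in\cM$.
\end{prop}

For $\varsigma>1$ and $x\ge0$, write $N_x:=\varsigma^{(\varsigma^x)}$.
The theorems of Hu and Sun are as follows.

\begin{thm}\label{log}
(i) Assume that every $\nu\in\cM$ admits a number $\varsigma>1$ and a
sequence $1<y_k\uparrow\infty$ for which
\begin{equation}\label{Clog}
\sum_{k=1}^\infty\int_{\{y_k\le B<y_k^\varsigma\}}
\frac{|\hat\nu(z)|^2}{B(z)\log B(z)}\,dz<\infty.
\end{equation}
Then (H) holds.

(ii) Under (H), such a sequence exists for every $\nu\in\cM$ and every
$\varsigma>1$.
\end{thm}

\begin{thm}\label{loglog}
(i) Assume that every $\nu\in\cM$ admits a number $\varsigma>1$ and a
positive sequence $\{x_k\}$ with $N_{x_1}>e$, $x_{k+1}>x_k+1$ for all
$k$, and $\sum_k1/x_k=\infty$, for which
\begin{equation}\label{Cloglog}
\sum_{k=1}^\infty\int_{\{N_{x_k}\le B<N_{x_k+1}\}}
\frac{|\hat\nu(z)|^2}{B(z)\log B(z)\,\log\log B(z)}\,dz<\infty.
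\end{equation}
Then (H) holds.

(ii) Under (H), such a sequence exists for every $\nu\in\cM$ and every
$\varsigma>1$.
\end{thm}

\subsection{Proof of Theorems \ref{log} and \ref{loglog}}

Both theorems come from the following limit formula.

\begin{lem}\label{band}
Let $\nu\in\cM$. As $p\to\infty$ and $q/p\to\infty$,
$$
\frac1{\log(q/p)}\int_{\{p\le B<q\}}\frac{d\rho}{B}\ \longrightarrow\
\frac2\pi L(\nu).
$$
\end{lem}

\begin{proof}
Following \cite{R88,HS16}, put
$c(\lambda):=\int\lambda(\lambda^2+B^2)^{-1}d\rho$. We have
$$
\left|{\rm Re}\,\frac1{\lambda+1+\psi}-\frac\lambda{\lambda^2+B^2}\right|
=\frac{A\,|B^2-\lambda^2|}{(\lambda^2+B^2)(\lambda^2+2\lambda A+B^2)}
\le\frac A{\lambda^2+B^2}.
$$
Since $A/B^2$ is $\rho$-integrable, dominated convergence gives
$\cE_{\lambda+1}(\nu)-c(\lambda)\to0$. Thus $c(\lambda)\to L(\nu)$ as
$\lambda\to\infty$.

For $t>0$ and $s:=\min\{t/B,B/t\}\le1$,
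$$
\left|\arctan\frac tB-\frac\pi2\,1_{\{B<t\}}\right|
=\arctan s\le s\le\frac{2s}{1+s^2}=\frac{2tB}{t^2+B^2}.
$$
Use this at $t=q$ and $t=p$, where $0<p<q$, and divide by $B$:
$$
\left|\int_p^q\frac{d\lambda}{\lambda^2+B^2}
-\frac\pi{2B}\,1_{\{p\le B<q\}}\right|
\le\frac{2p}{p^2+B^2}+\frac{2q}{q^2+B^2}.
$$
Each term is at most a constant times $B^{-2}$, and so is
$\rho$-integrable. Integration yields
\begin{equation}\label{key}
\left|\int_p^qc(\lambda)\frac{d\lambda}\lambda
-\frac\pi2\int_{\{p\le B<q\}}\frac{d\rho}B\right|\le2c(p)+2c(q).
\end{equation}
Now divide by $\log(q/p)$ and use $c(\lambda)\to L(\nu)<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{log} and \ref{loglog}]
Given $\nu\in\cM$ and $\varsigma>1$, define, for $y>1$ and $N_x>e$,
$$
I(y):=\int_{\{y\le B<y^\varsigma\}}\frac{d\rho}{B\log B},\qquad
J(x):=\int_{\{N_x\le B<N_{x+1}\}}\frac{d\rho}{B\log B\,\log\log B}.
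$$
Up to the factor $(2\pi)^n$, the series (\ref{Clog}) and (\ref{Cloglog})
are $\sum I(y_k)$ and $\sum J(x_k)$. In $I(y)$ we have
$\log y\le\log B<\varsigma\log y$. So Lemma \ref{band} gives, with
$\ell:=\frac2\pi(\varsigma-1)L(\nu)$,
\begin{equation}\label{I}
\ell/\varsigma\le\liminf_{y\to\infty}I(y)\le\limsup_{y\to\infty}I(y)\le\ell.
\end{equation}
In $J(x)$ we have $N_{x+1}=(N_x)^\varsigma$, and
$\log\log B=x\log\varsigma+O(1)$ uniformly on the band. Hence
\begin{equation}\label{J}
xJ(x)=\frac{1+o(1)}{\log\varsigma}\,I(N_x)\qquad(x\to\infty).
\end{equation}

(i) If (H) fails, Proposition \ref{energy} provides $\nu\in\cM$ with
$L(\nu)>0$. Whatever $\varsigma$ is, (\ref{I}) and (\ref{J}) show that
$I(y)$ and $xJ(x)$ are bounded away from $0$ for large $y$ and $x$. So
both series diverge for all sequences allowed in the theorems.

(ii) If (H) holds, then $L(\nu)=0$, so $I(y)\to0$ and $xJ(x)\to0$. For
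(\ref{Clog}), take $1<y_k\uparrow\infty$ with $I(y_k)\le2^{-k}$. For
(\ref{Cloglog}), take positive integers $r_j$ such that $N_{r_1}>e$,
$r_{j+1}\ge2r_j$, and $xJ(x)\le2^{-j}$ for $x\ge r_j$. Let $\{x_k\}$ list,
in increasing order, the even integers in the disjoint intervals
$[2r_j,4r_j)$. The $j$th interval contains $r_j$ of them, and the sum of
their reciprocals lies between $1/4$ and $1/2$. Therefore
$\sum1/x_k=\infty$ and $\sum J(x_k)\le\sum2^{-j}<\infty$.
\end{proof}

\section{A direct proof of the energy criterion}

\subsection{Energy and capacity}

Lebesgue measure $m$ is invariant for $X$. Put $P^m:=\int P^x\,dx$, and
let $C_\lambda(K):=\lambda E^m[e^{-\lambda\sigma_K}]$ be the
$\lambda$-capacity of a compact set $K$. We write $\tilde E^y$ for
expectation when the process is the dual $-X$, started at $y$. We take
the following standard facts from
\cite[Sections I.10, II.2, II.3 and VI.1]{BG68} and
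\cite[Chapters I and II]{B}. None of them involves (H) or energy.

\begin{itemize}
\item[(F1)] Let $D$ be nearly Borel. The function
$x\mapsto E^x[e^{-\sigma_D}]$ is $1$-excessive. The points of $D$ that are
not regular for $D$ form a semipolar set. If $D$ is nonpolar, it has a
nonpolar compact subset.

\item[(F2)] For compact $K$, the capacity $C_\lambda(K)$ is finite, and
$C_\lambda(K^\varepsilon)\downarrow C_\lambda(K)$ as
$\varepsilon\downarrow0$, where $K^\varepsilon$ is the closed
$\varepsilon$-neighborhood of $K$.

\item[(F3)] The densities $u^\lambda$ of $U^\lambda(0,\cdot)$ can be
chosen as follows. For every finite measure $\nu$, the function
$U^\lambda\nu(x):=\int u^\lambda(y-x)\nu(dy)$ is $\lambda$-excessive, and
$U^1\nu=U^\lambda\nu+(\lambda-1)U^\lambda U^1\nu$ everywhere for
$\lambda>1$. For compact $K$ and all $x,y$, Hunt's switching identity
\cite[VI.1.16]{BG68} holds:
$$
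E^x[e^{-\lambda\sigma_K}u^\lambda(y-X_{\sigma_K})]
=\tilde E^y[e^{-\lambda\sigma_K}u^\lambda(X_{\sigma_K}-x)].
$$
\end{itemize}

Let $g_\varepsilon$ be the Gaussian density with Fourier transform
$e^{-\varepsilon|z|^2}$. The transform of $u^\lambda$ is
$1/(\lambda+\psi)$. Fourier inversion and monotone convergence therefore
give, for every finite measure $\nu$,
\begin{equation}\label{smooth}
\cE_\lambda(\nu)=\lim_{\varepsilon\downarrow0}
\iint(g_\varepsilon*u^\lambda)(y-x)\,\nu(dx)\nu(dy).
\end{equation}
The kernel is nonnegative and decreases with $\lambda$. Hence
$\cE_\lambda(\nu)$ increases with $\nu$ and decreases with $\lambda$; this
argument appears in \cite[(5.4)]{S26a}. In particular, $L(\nu)$ exists
and is finite for $\nu\in\cM$. If $0\le\nu'\le\nu\in\cM$, the same
argument with the positive measure $\nu\otimes\nu-\nu'\otimes\nu'$ gives
\begin{equation}\label{diff}
L(\nu)-L(\nu')\le\cE_1(\nu)-\cE_1(\nu').
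\end{equation}
Since $g_\varepsilon$ is even, (\ref{smooth}) can also be written as
\begin{equation}\label{smooth2}
\cE_\lambda(\nu)
=\lim_{\varepsilon\downarrow0}\int U^\lambda(g_\varepsilon*\nu)\,d\nu
=\lim_{\varepsilon\downarrow0}\int g_\varepsilon*U^\lambda\nu\,d\nu.
\end{equation}

Inequalities of the next kind go back to \cite{Ka76,Haw,R87}. The proof
is the usual second moment argument under $P^m$ (cf.\ \cite{KX}).

\begin{lem}\label{cap}
If $\nu\in\cM$, $K$ is compact and $\lambda\ge1$, then
$\nu(K)^2\le2C_\lambda(K)\cE_\lambda(\nu)$. In particular, $\nu$ charges no
polar Borel set.
\end{lem}

\begin{proof}
Let $f$ be the convolution of $\nu|_K$ with a smooth probability density
supported in $\{|x|\le\varepsilon\}$. By Plancherel's theorem,
$\int fU^\lambda f\,dm\le\cE_\lambda(\nu|_K)\le\cE_\lambda(\nu)$. Let
$\zeta$ be an independent exponential time of rate $\lambda$, and put
$Z:=\int_0^\zeta f(X_t)dt$. The invariance of $m$ and the Markov property
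give
$$
E^m[Z]=\frac{\nu(K)}\lambda,\qquad
E^m[Z^2]=\frac2\lambda\int fU^\lambda f\,dm.
$$
Also
$P^m(Z>0)\le P^m(\sigma_{K^\varepsilon}<\zeta)=C_\lambda(K^\varepsilon)/\lambda$.
By the Cauchy--Schwarz inequality,
$\nu(K)^2\le2C_\lambda(K^\varepsilon)\cE_\lambda(\nu)$. Let
$\varepsilon\downarrow0$ and use (F2). The last assertion follows by inner
regularity, as polar compact sets have capacity $0$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

The existence of $L(\nu)$ was shown above. For the equivalence we use two
classical ideas. One is Kanda's \cite{Ka78}: the failure of (H) produces
a nonpolar set with bounded $\lambda$-capacities. The other is due to
Blumenthal and Getoor \cite{BG70}: (H) yields a maximum principle. See
also \cite[Lemma 2.6]{Ka91} for a result close to part (b).

\medskip
\noindent{\bf (a) If (H) fails, then $L(\nu)>0$ for some $\nu\in\cM$.}
There is a nearly Borel set $D$ that is thin and nonpolar. Since
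$E^x[e^{-\sigma_D}]<1$ for all $x$, the set
$\{x\in D:E^x[e^{-\sigma_D}]\le\theta\}$ is nonpolar for some $\theta<1$.
By (F1) it contains a nonpolar compact set $K$. Then $K$ is thin and
$E^x[e^{-\sigma_K}]\le\theta$ for $x\in K$. Define a measure on $K$ by
$$
\nu(\cdot):=E^m[e^{-\sigma_K};X_{\sigma_K}\in\cdot\,].
$$
Its mass $C_1(K)$ is finite. The mass is also positive, because
$x\mapsto E^x[e^{-\sigma_K}]$ is lower semicontinuous and not identically
zero. For Borel $f\ge0$, the strong Markov property gives
$$
\int U^1f\,d\nu=E^m\int_{\sigma_K}^\infty e^{-t}f(X_t)dt\le\int f\,dm.
$$
Taking $f=g_\varepsilon*\nu$, we see from (\ref{smooth2}) that
$\nu\in\cM$.

Let $T_1:=\sigma_K$ and $T_{j+1}:=\inf\{t>T_j:X_t\in K\}$. On
$\{T_j<\infty\}$ we have $X_{T_j}\in K$ and, by thinness,
$0<T_j<T_{j+1}$ a.s. The strong Markov property gives
$E^x[e^{-T_j}]\le\theta^{j-1}E^x[e^{-\sigma_K}]$. So $T_j\to\infty$ a.s.,
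and the finite $T_j$ list the visits to $K$ at positive times. Put
$$
V(t):=E^m\big[\#\{s\in(0,t]:X_s\in K\}\big].
$$
Then $V(1)\le e\sum_jE^m[e^{-T_j}]\le eC_1(K)/(1-\theta)<\infty$. The
function $V$ is increasing, and it is additive since $m$ is invariant.
Hence $P^m(\sigma_K\le t)\le V(t)=tV(1)$, and
$$
C_\lambda(K)=\lambda^2\int_0^\infty e^{-\lambda t}P^m(\sigma_K\le t)\,dt\le V(1)
\qquad\text{for all }\lambda>0.
$$
Letting $\lambda\to\infty$ in Lemma \ref{cap}, we get
$0<\nu(K)^2\le2V(1)L(\nu)$.

\medskip
\noindent{\bf (b) If (H) holds, then $L(\nu)=0$ for all $\nu\in\cM$.}
The dual process satisfies (H) by reflection. It has the same energies as
$X$, since its exponent is $\bar\psi$. Let $K$ be compact. By (F1) and
Lemma \ref{cap}, applied to the dual, $\nu$-almost every $y\in K$ is
regular for $K$ with respect to the dual. For such $y$, the right side of
the switching identity is $u^\lambda(y-x)$. Integrating in $y$ against
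$\nu|_K$, we find that for all $x$,
$$
U^\lambda(\nu|_K)(x)
=E^x\big[e^{-\lambda\sigma_K}U^\lambda(\nu|_K)(X_{\sigma_K})\big]
\le\sup_KU^\lambda\nu.
$$
By (\ref{smooth2}), it follows that
\begin{equation}\label{max}
\cE_\lambda(\nu|_K)\le\nu(K)\sup_KU^\lambda\nu.
\end{equation}

Since $U^1\nu$ is lower semicontinuous, (\ref{smooth2}) and Fatou's lemma
give $\int U^1\nu\,d\nu\le\cE_1(\nu)$. Thus $U^1\nu<\infty$ $\nu$-a.e. At
every point where the $1$-excessive function $U^1\nu$ is finite,
$$
U^\lambda\nu=U^1\nu-(\lambda-1)U^\lambda U^1\nu\ \downarrow\ 0
\qquad(\lambda\to\infty).
$$
By Egorov's theorem and inner regularity, there are compact sets $K_j$
with $\nu(\R\setminus K_j)\to0$, on each of which this convergence is
uniform. Put $\nu_j:=\nu|_{K_j}$. Then $L(\nu_j)=0$ by (\ref{max}), so
(\ref{diff}) gives
$$
L(\nu)\le\cE_1(\nu)-\cE_1(\nu_j).
$$
Finally, $\hat\nu_j\to\hat\nu$ pointwise, so
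$\liminf_j\cE_1(\nu_j)\ge\cE_1(\nu)$ by Fatou's lemma. Therefore
$L(\nu)=0$.\hfill$\Box$

\end{document}
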